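\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{Spectral flow of a flux tube from the min-max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\ess}{{\rm ess}}

\begin{document}

\maketitle

\begin{abstract}
A theorem of De Nittis and Schulz-Baldes identifies the spectral flow caused by inserting a flux quantum into a two-dimensional tight-binding Hamiltonian with a Fredholm index built from the Fermi projection. A short and self-contained proof is given. The eigenvalues in the gap are labelled by the Courant-Fischer formula, with the dimension of a trial space replaced by its index relative to the Fermi sea. These levels are evidently continuous in the flux, and the theorem follows by reading off which of them lie below the Fermi level at the beginning and at the end.
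\end{abstract}


\section{Overview}
\label{sec-overview}

In Laughlin's picture of the quantum Hall effect \cite{Lau}, the states near a flux tube form a ladder which is displaced by a whole number of rungs when the flux grows by one quantum. On the other hand, the Hall conductance is known \cite{ASS1,BES} to be given by the index of $PFP$, where $P$ is the Fermi projection and $F$ the phase of the position measured from the tube. The central result of De Nittis and Schulz-Baldes \cite[Theorem~1]{DS} connects the two for a large class of lattice Hamiltonians $H_\alpha$ with inserted flux $\alpha$:
\begin{equation}
\label{eq-intro}
\SF\bigl(\alpha\in[0,1]\mapsto H_\alpha\;\mbox{\rm by}\;\mu\bigr)\;=\;\Ind(PFP)\;.
\end{equation}
The purpose of this note is to prove this by writing down the ladder. Its $k$th rung is
$$
E_k(\alpha)\;=\;\inf_Q\;\sup_{\psi\in\Ran(Q),\;\|\psi\|=1}\;\langle\psi|H_\alpha\psi\rangle\;,
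\qquad k\in\ZM\;,
$$
where $Q$ runs over the projections which differ from $P$ by a compact operator and have index at least $k$ relative to $P$. Continuity in $\alpha$ is visible in the formula. The textbook proof of the min-max principle, with indices in place of dimensions, shows that the levels in the gap are the eigenvalues. It also shows that the levels not exceeding $\mu$ are those with $k\leq 0$ at $\alpha=0$, and those with $k\leq\Ind(PFP)$ at $\alpha=1$. This is \eqref{eq-intro}.

\vspace{.2cm}

Let us compare with earlier proofs. In \cite{DS}, the identity is reduced to a general theorem of Phillips \cite{Ph2}. One route to that theorem deforms the path into a computable one, and so rests on the homotopy invariance of the spectral flow \cite{Ph1,DS0}. The other route, the shortest known to us, uses the index of a pair of projections \cite{ASS2}. It can be found in \cite[Theorem~3.6]{Les}, \cite[Section~2]{Pus}, \cite{DS0} and \cite[Theorem~3.5]{DR}, partly in greater generality than needed here; see \cite{DSW} for a book on the subject. There one subdivides the path, proves that suitable spectral projections are norm continuous on each piece, proves that the index of a pair is constant along such paths of projections, and adds up the pieces by the chain rule for the index. Of these four ingredients only the chain rule, which takes one line, is kept below. All the work is contained in Proposition~\ref{prop-minmax}, a statement about a single operator in which no path occurs.

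\vspace{.2cm}

The ideas combined here have precursors. Min-max principles in gaps, based on a fixed splitting of the Hilbert space and a gap condition, are due to Griesemer and Siedentop \cite{GS} and to Dolbeault, Esteban and S\'er\'e \cite{DES}. Measuring negative subspaces by a relative dimension is the basis of the relative Morse index \cite[Chapter~2]{Abb}. Closest to Proposition~\ref{prop-minmax} is the work of Pushnitski \cite[Section~2]{Pus}, who treats the index of two spectral projections as an eigenvalue counting function and proves its monotonicity by the same comparison of quadratic forms as used below. Spectral flow as a shift of continuous labels appears for Dirac operators in \cite{Now}. What we have not found in the literature is the above formula for $E_k$ and its use to prove \eqref{eq-intro}.

\vspace{.2cm}

Section~\ref{sec-model} recalls the model, Section~\ref{sec-minmax} proves the min-max principle and Section~\ref{sec-flow} deduces the theorem, including its independence of the coupling constant. An eigenvalue moving {\it down} through $\mu$ is counted as $+1$. This is the orientation for which \eqref{eq-intro} is correct, see Remark~1. The appendix merely checks that the usual definitions of the spectral flow agree.

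\vspace{.2cm}

Throughout, operators are bounded, projections are orthogonal, and $A\equiv B$ means that $A-B$ is compact. Besides the spectral theorem, only the following textbook facts are used. Operators invertible modulo compacts are Fredholm. The Fredholm operators form an open set, on which the index is locally constant, additive under products and unchanged by compact perturbations. For self-adjoint $A\equiv B$ one has $\sigma_\ess(A)=\sigma_\ess(B)$. Finally, for continuous $g$, polynomial approximation shows that $g(A)$ is norm continuous in $A=A^*$ and that $A\equiv B$ implies $g(A)\equiv g(B)$.


\section{Hamiltonians with a flux tube}
\label{sec-model}

The tube pierces the plane at the center $m'$ of a cell of $\ZM^2$. With the position operator $X$ on $\ell^2(\ZM^2)$, set
$$
F\;=\;f(X)\;,
\qquad
f(n)\;=\;\frac{(n_1-m'_1)+\imath\,(n_2-m'_2)}{|n-m'|}\;.
$$
The other versions of $F$ displayed in \cite{DS} agree with this one up to a sign and a compact operator, and so give the same index. Let $\theta_j(n)\in(-\pi,\pi)$ be the oriented angle under which the bond from $n-e_j$ to $n$ is seen from $m'$. Thus
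\begin{equation}
\label{eq-angle}
e^{\imath\theta_j(n)}\;=\;f(n)\,\overline{f(n-e_j)}\;,
\qquad
\lim_{|n|\to\infty}\theta_j(n)\;=\;0\;.
\end{equation}
The integral of the Aharonov-Bohm potential of flux $2\pi\alpha$ along this bond is $\alpha\,\theta_j(n)$. Therefore the magnetic translations of \cite{DS} are
$$
S_j^{B,\alpha}\;=\;S_j^B\,e^{-\imath\alpha\theta_j(X)}\;,
\qquad j=1,2\;,
$$
where $S^B_j$ are the translations for the constant field $B$. All that matters about $S^B_j$ is that it sends $|n\rangle$ to $|n-e_j\rangle$ times a phase. The Hamiltonians are self-adjoint operators of the form
\begin{equation}
\label{eq-ham}
H_\alpha(\lambda)\;=\;\sum_{n\in\ZM^2}t_n(\alpha)\,(S_1^{B,\alpha})^{n_1}(S_2^{B,\alpha})^{n_2}\;+\;\lambda\,V\;,
\qquad \alpha\in\RM\;,\;\;\lambda\in[0,1]\;.
\end{equation}
Here $V$ is a bounded real multiplication operator, each $t_n(\alpha)$ is a scalar plus a compact operator, $\sum_n\|t_n(\alpha)\|<\infty$ and $t_n(\alpha+1)=Ft_n(\alpha)F^*$. Two further assumptions are tacit in \cite[Proposition~3]{DS}, and without them the flow need not be defined. The scalar part of $t_n(\alpha)$ does not depend on $\alpha$, and the $t_n$ are regular enough for \eqref{eq-ham} to be norm continuous in $\alpha$. As $\|S_j^{B,\alpha}-S_j^{B,\beta}\|\leq\pi|\alpha-\beta|$, it suffices for the latter that the $t_n$ are continuous and the series converges locally uniformly.

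\begin{proposi}
\label{prop-model}
One has $H_\alpha(\lambda)\equiv H_0(\lambda)$ and $H_{\alpha+1}(\lambda)=FH_\alpha(\lambda)F^*$.
\end{proposi}

\noindent {\bf Proof.} By \eqref{eq-angle}, $\theta_j(X)$ is compact, so that $S^{B,\alpha}_j\equiv S^B_j$. Hence each term of the norm convergent series \eqref{eq-ham} is independent of $\alpha$ modulo compacts. Again by \eqref{eq-angle},
$$
FS^{B,\alpha}_jF^*|n\rangle\;=\;f(n-e_j)\,\overline{f(n)}\;S^{B,\alpha}_j|n\rangle\;=\;S^{B,\alpha+1}_j|n\rangle\;,
$$
and $F$ commutes with $V$. This gives the second claim.
\hfill $\Box$


\section{Min-max principle relative to the Fermi sea}
\label{sec-minmax}

For projections $Q\equiv R$, the map $R:\Ran(Q)\to\Ran(R)$ is Fredholm, because $Q$ inverts it modulo compacts. Its index is denoted by $\Ind(Q,R)$ and plays the role of $\dim\Ran(Q)-\dim\Ran(R)$. For three projections $Q\equiv R\equiv P$ one has $PQ\equiv PRQ$, and therefore the chain rule
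\begin{equation}
\label{eq-chain}
\Ind(Q,P)\;=\;\Ind(Q,R)\,+\,\Ind(R,P)\;.
\end{equation}

Now let $H$ be self-adjoint, let $[a,b]$ be disjoint from $\sigma_\ess(H)$, and set $P=\chi(H\leq\mu)$ for some $\mu\in(a,b)$. For $k\in\ZM$ and self-adjoint $A$, let us introduce the levels
\begin{equation}
\label{eq-levels}
E_k(A)\;=\;\inf_{\substack{Q\equiv P\\ \Ind(Q,P)\geq k}}\;\;\sup_{\substack{\psi\in\Ran(Q)\\ \|\psi\|=1}}\;\langle\psi|A\psi\rangle\;,
\end{equation}
where the infimum is over projections, $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

\begin{proposi}
\label{prop-minmax}
Let $A\equiv H$ be self-adjoint, $E\in(a,b)$ and $R_E=\chi(A\leq E)$. Then $R_E\equiv P$ and
\begin{equation}
\label{eq-minmax}
E_k(A)\,\leq\, E
\qquad\Longleftrightarrow\qquad
k\,\leq\,\Ind(R_E,P)\;.
\end{equation}
The levels $E_k(A)$ lying in $(a,b)$ are the eigenvalues of $A$ in $(a,b)$, repeated according to multiplicity.
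\end{proposi}

\noindent {\bf Proof.} In $[a,b]$, the spectra of $A$ and $H$ consist of finitely many eigenvalues of finite multiplicity. If $g$ is continuous, equal to $1$ on $(-\infty,a]$ and to $0$ on $[b,\infty)$, it follows that
\begin{equation}
\label{eq-compact}
R_E\;\equiv\;g(A)\;\equiv\;g(H)\;\equiv\;P\;.
\end{equation}
For the implication from right to left in \eqref{eq-minmax}, take $Q=R_E$ in \eqref{eq-levels}. Conversely, suppose $E_k(A)\leq E$ and choose $E'>E$ such that $A$ has no spectrum in $(E,E']$. Then there is a projection $Q\equiv P$ with $\Ind(Q,P)\geq k$ such that $\langle\psi|A\psi\rangle\leq E'$ for all unit vectors in $\Ran(Q)$. But $\langle\psi|A\psi\rangle>E'$ for all unit vectors in $\Ker(R_E)$. Thus $R_E$ is injective on $\Ran(Q)$, so that $\Ind(Q,R_E)\leq 0$, and \eqref{eq-chain} gives
$$
k\;\leq\;\Ind(Q,P)\;\leq\;\Ind(R_E,P)\;.
$$
Finally, let $a<E<E'<b$ be arbitrary. By \eqref{eq-minmax} and \eqref{eq-chain}, the number of $k$ with $E<E_k(A)\leq E'$ is $\Ind(R_{E'},R_E)=\dim\Ran(R_{E'}-R_E)$, which is the number of eigenvalues of $A$ in $(E,E']$.
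\hfill $\Box$


\section{Spectral flow of the flux insertion}
\label{sec-flow}

Let us return to the Hamiltonians \eqref{eq-ham} and impose the

\vspace{.2cm}

\noindent {\bf Gap hypothesis:} {\it For every $\lambda\in[0,1]$, one has $\mu\not\in\sigma_\ess(H_0(\lambda))$.}

\vspace{.2cm}

\noindent In \cite{DS} it is also required that $\mu\not\in\sigma(H_0(1))$, but this will not be needed. The spectral flow is the net number of eigenvalues passing downward through $\mu$. More precisely, let $E_k:[0,1]\to[-\infty,\infty]$ be continuous curves whose values in some open interval around $\mu$ list, for each $\alpha$, the spectrum of $H_\alpha(\lambda)$ in that interval with multiplicities. The passages of one curve cancel up to what is seen at its two ends, so that
\begin{equation}
\label{eq-defSF}
\SF\bigl(\alpha\in[0,1]\mapsto H_\alpha(\lambda)\;\mbox{\rm by}\;\mu\bigr)
\;=\;
\sum_k\Bigl(\chi\bigl(E_k(1)\leq\mu\bigr)-\chi\bigl(E_k(0)\leq\mu\bigr)\Bigr)\;.
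\end{equation}
As is well known, and verified in the appendix, the choice of the curves is irrelevant.

\begin{theo}
\label{theo-main}
{\rm \cite{DS}} Assume the {\rm Gap hypothesis} and set $P_\mu(\lambda)=\chi(H_0(\lambda)\leq\mu)$. For every $\lambda\in[0,1]$, the operator $P_\mu(\lambda)FP_\mu(\lambda)$ is Fredholm on $\Ran(P_\mu(\lambda))$ and
$$
\SF\bigl(\alpha\in[0,1]\mapsto H_\alpha(\lambda)\;\mbox{\rm by}\;\mu\bigr)
\;=\;
\Ind\bigl(P_\mu(\lambda)FP_\mu(\lambda)\bigr)\;.
$$
This integer does not depend on $\lambda$.
\end{theo}

\noindent {\bf Proof.} Fix $\lambda$ and drop it from the notation. Let us apply Section~\ref{sec-minmax} to $H=H_0$, with a small interval $[a,b]$ around $\mu$, and set $E_k(\alpha)=E_k(H_\alpha)$. Directly from \eqref{eq-levels},
$$
E_k(\alpha)\;\leq\;E_k(\beta)\,+\,\|H_\alpha-H_\beta\|\;,
$$
so the $E_k$ are continuous. By Propositions~\ref{prop-model} and \ref{prop-minmax}, they list the eigenvalues in $(a,b)$, and $\chi(H_1\leq\mu)=FPF^*\equiv P$. As $F$ maps $\Ran(P)$ unitarily onto $\Ran(FPF^*)$, the operator $PFP$ is Fredholm on $\Ran(P)$ with index $\nu=\Ind(FPF^*,P)$. Now \eqref{eq-minmax} at $E=\mu$ states
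$$
E_k(0)\leq\mu\;\Longleftrightarrow\;k\leq 0\;,
\qquad\qquad
E_k(1)\leq\mu\;\Longleftrightarrow\;k\leq\nu\;.
$$
Hence the sum \eqref{eq-defSF} is equal to $\nu$.

\vspace{.1cm}

It remains to vary $\lambda$. For $\lambda'$ close to $\lambda$, the interval $[a,b]$ is still disjoint from $\sigma_\ess(H_0(\lambda'))$. Set $G=g(H_0(\lambda'))$ with $g$ as in \eqref{eq-compact}, and $P'=P_\mu(\lambda')$. Then $G\equiv P'\equiv FP'F^*$, so that
$$
GF+\one-G\;\equiv\;P'FP'+\one-P'\;.
$$
The left side is norm continuous in $\lambda'$, and the right side is Fredholm with index $\Ind(P'FP')$. This index is thus locally constant, and hence constant on $[0,1]$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark 1} If upward passages are counted as $+1$, as in the trace formula of \cite[Proposition~4]{DS}, the identity acquires a minus sign. This sign is lost in the last step of the proof in \cite{DS}, where $H_\alpha$ is exchanged for a non-increasing function of $H_\alpha$, which reverses all passages. For a check, let $F$ be the right shift on $\ell^2(\ZM)$, $P$ the projection on the sites $n\geq 0$, $\mu=0$ and $H_\alpha=\one-2P+2\alpha|0\rangle\langle 0|$. Then $H_1=FH_0F^*$, one eigenvalue moves up, and the unilateral shift $PFP$ has index $-1$.
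\hfill $\diamond$

\vspace{.2cm}

\noindent {\bf Remark 2} The displacement of the whole ladder can also be read off. By \eqref{eq-chain}, the bijection $Q\mapsto FQF^*$ of the projections $Q\equiv P$ adds $\nu$ to $\Ind(Q,P)$. Substituting this in \eqref{eq-levels} gives
$$
E_{k+\nu}(\alpha+1)\;=\;E_k(\alpha)\;,
\qquad k\in\ZM\;,\;\;\alpha\in\RM\;.
$$
Thus each flux quantum raises all labels by $\Ind(PFP)$.
\hfill $\diamond$

\vspace{.2cm}

\noindent {\bf Remark 3} The model entered only through norm continuity and Proposition~\ref{prop-model}. The equality of flow and index is therefore proved for every norm continuous self-adjoint path with $H_\alpha\equiv H_0$, $\mu\not\in\sigma_\ess(H_0)$ and $H_1=FH_0F^*$ for some unitary $F$. This covers matrix-valued Hamiltonians, as well as the form of Phillips' theorem quoted in \cite[Appendix~A]{DS}.
\hfill $\diamond$


\appendix

\section{Agreement of the definitions of spectral flow}
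\label{sec-defs}

Let continuous curves $E_k$ list the spectrum of $H_\alpha$ in $(a,b)\ni\mu$, as in \eqref{eq-defSF}. Since invertibility is an open condition and $[0,1]$ is compact, there are $0=\alpha_0<\ldots<\alpha_J=1$ and $\mu_j\in(\mu,b)$ such that $\mu_j\not\in\sigma(H_\alpha)$ for $\alpha\in[\alpha_{j-1},\alpha_j]$. Let $n_j(\alpha)$ be the number of eigenvalues of $H_\alpha$ in $(\mu,\mu_j]$. On the $j$th subinterval no curve takes the value $\mu_j$, so a curve can enter or leave $(\mu,\mu_j]$ only through $\mu$. The net number of downward passages on this subinterval is therefore $n_j(\alpha_{j-1})-n_j(\alpha_j)$, and \eqref{eq-defSF} is a finite sum equal to
$$
\sum_{j=1}^J\bigl(n_j(\alpha_{j-1})-n_j(\alpha_j)\bigr)\;.
$$
This expression does not refer to the curves, and the same count applies to the analytic branches used in \cite{DS}. Up to the orientation, it is the definition of Phillips \cite{Ph1}. He counts eigenvalues in $[\mu,\mu_j]$, which changes the sum by $\dim\Ker(H_0-\mu)-\dim\Ker(H_1-\mu)$. This vanishes because $H_1=FH_0F^*$.


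\end{document}
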